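# Exact stability criterion and resonance tongues of a self-organized Bose–Einstein condensate in a transversely pumped red-detuned cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the mean-field theory of a transversely pumped Bose–Einstein condensate in a lossy single-mode cavity, with all momentum states along the pump and cavity axes. Its steady-state phase diagram was recently computed numerically and contains tongues of instability associated with polariton resonances. We derive an exact formula for the number of unstable modes of every ground-state fixed point, in terms of the atomic energy levels and their couplings to the cavity. It shows that the steady-state phase diagram is independent of the recoil frequency, and that oscillatory instabilities set in exactly at atomic transition frequencies. At strong pumping we prove that no such fixed point is stable for detunings below twice the Stark shift. Above this value we obtain the positions, widths and existence condition of a family of tongues in closed form. Their number diverges as the cavity loss tends to zero.

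## I. Introduction

A cold gas that scatters pump light into an optical resonator can order in the lattice that it creates [1,2]. This transition has been observed with a Bose–Einstein condensate (BEC) [3], and it has been analyzed with Gross–Pitaevskii theory [4] and with the open Dicke model [5]. The ordered state can give way to limit cycles or chaos, for both blue [6] and red [7–9] atomic detuning.

The most complete steady-state phase diagram for red detuning is that of Mayr, Staffini, Jäger, Kollath and Keeling [10]. They kept the motion along both axes, imposed a momentum cutoff, and diagonalized the linearized equations on a grid of parameters. They found a broad unstable region where the detuning $\omega$ is below twice the Stark shift $E_0$. For $\omega>2E_0$ they found narrow unstable tongues, which they traced to crossings of polariton modes by fitting a non-Hermitian $2\times2$ matrix. Which crossings lead to an instability was left without a predictive rule.

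Related instabilities are understood in few-mode models. Two atomic modes coupled to different cavity quadratures can destabilize the normal state of a spinor gas [11,12], and a third mode produces a Hopf bifurcation of the superradiant state [8]. For the multimode problem, the stability analyses of Refs. [9,10] are numerical.

In this paper we solve the multimode stability problem analytically, without a cutoff. We assign a real number $r_k$ to each atomic level and prove that each negative $r_k$ contributes exactly one pair of unstable modes. We then evaluate this criterion at strong pumping, which gives explicit formulas for the tongues. The counting argument adapts the Hermite–Biehler method [13], and a similar separation into real and imaginary parts was applied to the Dicke model in Ref. [5]. The strong-pump calculation borrows an idea from Brown [14] and Voloshin [15], who generated many-quantum amplitudes from a classical solution.

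Section II introduces the model and its characteristic function. Section III gives the counting formula and its consequences for the phase diagram. Section IV treats the tongues, and Sec. V concludes. The strong-pump proofs are in the appendices.

## II. Model and methods

### A. Mean-field equations of motion

Let $x$ and $z$ be the pump and cavity coordinates, in units of the inverse recoil momentum. In real space, the equations of Ref. [10] for the condensate $\phi$ and the scaled cavity field $\lambda$ are

$$
i\dot\phi=\omega_rH(\lambda)\phi,\qquad 
\dot\lambda=-(\kappa+i\omega)\lambda+iE_0\big(\lambda\langle B\rangle+P\langle\Theta\rangle\big),\tag{1}
$$

$$
H(\lambda)=-\nabla^2-2P^2\cos2x-\beta B-\alpha\Theta .\tag{2}
$$

Here $B=2\cos2z$, $\Theta=4\cos x\cos z$, $\alpha=2P\,\mathrm{Re}\lambda$ and $\beta=|\lambda|^2$. The pump strength $P$, the loss rate $\kappa$, the recoil frequency $\omega_r$ and $E_0$ are all positive. The wavefunction is periodic under $(x,z)\to(x+\pi,z\pm\pi)$.

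### B. Fixed point analysis

As in the steady-state phase diagram of Ref. [10], a *fixed point* means that the atoms occupy the ground state $\phi_0$ of $H(\lambda)$ and that

$$
\lambda=\frac{E_0P\langle\Theta\rangle}{\omega_{\rm eff}-i\kappa},\qquad \omega_{\rm eff}=\omega-E_0\langle B\rangle .\tag{3}
$$

We call it *stable* if the linearized equations have no eigenvalue $s$ with $\mathrm{Re}\,s>0$, where perturbations evolve as $e^{st}$.

The ground-state energy is even and strictly concave in $\alpha$, so $\langle\Theta\rangle$ has the sign of $\alpha$. The real part of Eq. (3) reads

$$
\alpha=\frac{2E_0P^2\,\omega_{\rm eff}}{\omega_{\rm eff}^2+\kappa^2}\,\langle\Theta\rangle .\tag{4}
$$

Hence every superradiant fixed point ($\lambda\ne0$) has $\omega_{\rm eff}>0$. By symmetry we may take $\alpha>0$.

Let $\phi_k$, $k\ge1$, be the real excited eigenfunctions of $H(\lambda)$, and let $\varepsilon_k>0$ be their energies above the ground state. Define the couplings

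$$
v_k=\langle\phi_k|A|\phi_0\rangle=\lambda B_k+P\Theta_k,\qquad A=\lambda B+P\Theta .\tag{5}
$$

Only states even in both $x$ and $z$ can have $v_k\neq0$. The other states decouple, and we omit them. We regard complex numbers as vectors in $\mathbb R^2$, with wedge product

$$
v_k\wedge v_l=\mathrm{Im}(v_k^*v_l)=P\,\mathrm{Im}\lambda\,(\Theta_kB_l-B_k\Theta_l).\tag{6}
$$

The norm and global phase of $\phi$ contribute only zero eigenvalues. The remaining perturbations are $\delta\lambda$ and $\delta\phi=\sum_k(q_k+ip_k)\phi_k$. Since $\delta H=-2\,\delta\lambda\cdot A$, they obey

$$
\dot q_k=\omega_r\varepsilon_kp_k,\qquad \dot p_k=-\omega_r(\varepsilon_kq_k-2v_k\cdot\delta\lambda),
$$

$$
\delta\dot\lambda=-(\kappa+i\omega_{\rm eff})\,\delta\lambda+2iE_0\sum_kq_kv_k .
$$

Eliminating the atoms gives $[s+\kappa+JM(s)]\delta\lambda=0$. Here $J$ is the rotation by $\pi/2$, and

$$
M(s)=\omega_{\rm eff}\mathbb 1-2E_0\chi(s),\qquad 
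\chi(s)=\sum_k\frac{2\varepsilon_k\,v_kv_k^{T}}{\varepsilon_k^2+s^2/\omega_r^2}.\tag{7}
$$

The matrix $M$ is symmetric, so $\mathrm{tr}(JM)=0$. The determinant of this $2\times2$ system is therefore

$$
F(s)=(s+\kappa)^2+\det M(s).\tag{8}
$$

The uncoupled atomic spectrum is purely imaginary. By the Schur complement formula, the eigenvalues with $\mathrm{Re}\,s>0$ are thus the zeros of $F$, with multiplicity.

## III. Phase diagram

### A. Counting the unstable modes

For each level define

$$
\boxed{\;r_k=\omega_{\rm eff}|v_k|^2-4E_0\sum_{l:\,\varepsilon_l\ne\varepsilon_k}\frac{\varepsilon_l\,(v_k\wedge v_l)^2}{\varepsilon_l^2-\varepsilon_k^2}\;}\tag{9}
$$

If a level is degenerate and its coupling vectors are parallel, we choose its basis so that at most one of them is nonzero. If they are not parallel, we count the level once and assign it $r=-\infty$.

**Theorem 1.** *At any fixed point, the number of eigenvalues with positive real part is*

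$$
N_u=2\,\#\{k:r_k<0\}+\sigma,\tag{10}
$$

*where $\sigma=1$ if $F(0)<0$ and $\sigma=0$ otherwise. In particular, the fixed point is stable if and only if $F(0)\ge0$ and all $r_k\ge0$.*

*Proof.* Set $\nu_k=\omega_r\varepsilon_k$. The matrix $M(i\eta)$ is real for real $\eta$, so away from the poles

$$
\mathrm{Im}\,F(i\eta)=2\kappa\eta .\tag{11}
$$

We first find the poles. For $2\times2$ matrices,

$$
\det(M'-c\,vv^T)=\det M'-c\,(Jv)^TM'(Jv).
$$

Take $M'$ to be $M$ with level $k$ removed. Then $(Jv_k)^TM'(i\nu_k)(Jv_k)=r_k$, so near $s=i\nu_k$

$$
F(s)=-\frac{4E_0\omega_r^2\varepsilon_k\,r_k}{\nu_k^2+s^2}+\text{regular terms}.\tag{12}
$$

If $r_k=0$ there is no pole, and Eq. (11) also holds at $\eta=\nu_k$. A level with nonparallel couplings gives a double pole. Its coefficient is a positive multiple of $\det\sum vv^T$, summed over the level, and is therefore positive.

By Weyl's law, the number of levels grows linearly with energy. There are thus arbitrarily large radii $\Lambda$ whose distance from every $\nu_k$ exceeds a fixed $c>0$. On $|s|=\Lambda$ we have $|\nu_k^2+s^2|\ge c\nu_k$. Since $\sum_k|v_k|^2<\infty$, the matrix $\chi$ is bounded there uniformly in $\Lambda$, and $F=(s+\kappa)^2+O(1)$.

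Now follow $\arg F$ from $s=\Lambda$ along the arc to $i\Lambda$, and then down to $0$, passing to the right of each pole. Because $F(s^*)=F(s)^*$, the total change divided by $\pi$ is the number of zeros in the right half-disc.

The argument starts at $0$ and reaches a value just below $\pi$ at $i\Lambda$. Between poles, Eq. (11) confines it to an interval $(2\pi n,2\pi n+\pi)$. Passing a pole increases it by $\pi$ times the order of the pole. There are three cases.

- If $r_k>0$, then $F\to+\infty$ just above the pole. The argument goes from $2\pi n$ to $2\pi n+\pi$, and $n$ is unchanged.
- If $r_k<0$, then $F\to-\infty$ just above the pole. The argument goes from $2\pi n+\pi$ to $2\pi n+2\pi$, and $n$ increases by one.
- At a double pole, the argument goes from $2\pi n$ to $2\pi n+2\pi$, and $n$ again increases by one.

At $s=0$ the argument is $2\pi n+\pi\sigma$. If $F(0)=0$, we indent the contour around this zero, which is simple because $F'(0)=2\kappa$; this gives $\sigma=0$. The half-disc therefore contains $2\#\{k:\nu_k<\Lambda,\ r_k<0\}+\sigma$ zeros. Letting $\Lambda\to\infty$ proves Eq. (10), where both sides may be infinite. ∎

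The proof also applies with any momentum cutoff, and in one dimension. The theorem has four immediate consequences.

*Independence of the recoil frequency.* Equations (3) and (9) and the value $F(0)$ do not contain $\omega_r$. The fixed points and their numbers of unstable modes therefore depend only on $P$, $\omega/E_0$ and $\kappa/E_0$. A recoil-resolved cavity and a bad cavity with the same ratios have exactly the same steady-state phase diagram, including every tongue. Growth rates and nonlinear dynamics do depend on $\omega_r$.

*Static boundaries.* The value $F(0)$ is the Jacobian determinant of the map $\lambda\mapsto\dot\lambda$, evaluated with the atoms in the ground state of $H(\lambda)$. It vanishes at the superradiance threshold and at the folds that bound the bistable regions. In the normal state with $\omega>0$, all $v_k$ are real and $r_k=\omega v_k^2\ge0$. Stability then reduces to the usual threshold condition

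$$
\omega^2+\kappa^2\ge4E_0\omega P^2\sum_k\Theta_k^2/\varepsilon_k .\tag{13}
$$

*Onset of oscillations.* By Eq. (11), a complex pair can cross the imaginary axis only at $s=\pm i\omega_r\varepsilon_k$. The onset frequency is thus a transition frequency of a single atom in the static lattice, with no polaritonic shift. Let $F_k$ be the regular part of Eq. (12) at $i\nu_k$, so that $\mathrm{Im}F_k=2\kappa\nu_k$. Solving $F=0$ near a zero of $r_k$ gives the growth rate

$$
\mathrm{Re}\,s=-\frac{4\kappa E_0\omega_r^2\varepsilon_k}{|F_k|^2}\,r_k+O(r_k^2).\tag{14}
$$

*A common mechanism.* Since $\omega_{\rm eff}>0$, the first term of Eq. (9) is never destabilizing in a superradiant state. A level can become unstable only through a higher level that couples to a different cavity quadrature. This requires either a small $\omega_{\rm eff}$ or a small level spacing. These two possibilities underlie Theorems 2(a) and 3 below. An exact crossing of two levels with $v_k\wedge v_l\ne0$ is always unstable.

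### B. Strong pumping

We now fix $\kappa$, $E_0$ and $\omega_r$, and let $P\to\infty$. For $\omega>2E_0$ there is a superradiant branch with $F(0)>0$ on which (Appendix B)

$$
\frac\lambda P=\mu+O(P^{-1}),\qquad \mu=a+ib=\frac{4E_0}{\omega-2E_0-i\kappa}.\tag{15}
$$

The atoms then sit in deep wells, with oscillation frequencies $P\Omega_x$ and $P\Omega_z$ in units of $\omega_r$. Here

$$
\Omega_x=4\sqrt{1+a},\qquad\Omega_z=4\sqrt{|\mu|^2+a},
$$

$$
R(\omega)^2\equiv\frac{\Omega_z^2}{\Omega_x^2}=\frac{4E_0(\omega+2E_0)}{\omega^2+\kappa^2-4E_0^2}.\tag{16}
$$

**Theorem 2.**

*(a) If $0<\omega<2E_0$, then every fixed point, normal or superradiant, is unstable for all sufficiently large $P$.*

*(b) If $\omega>2E_0$ and $R(\omega)$ is irrational, then on the branch (15) all eigenvalues satisfy $\mathrm{Re}\,s\le C_NP^{-N}$ for every $N$ and all sufficiently large $P$.*

The proofs are in Appendices A and B. Part (a) shows that the dynamical phase of Ref. [10] extends to infinite pump strength across the whole range $0<\omega<2E_0$. Part (b) covers all but countably many detunings above $2E_0$. At those detunings, any remaining instability grows more slowly than every power of $1/P$.

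## IV. Instabilities from polariton resonances

We next consider the resonances $R=j$, where $j\ge2$ is an integer. The level with $2j$ quanta along the pump then meets the level with two quanta along the cavity. We label these levels $k=(2j,0)$ and $l=(0,2)$.

For $\kappa<4E_0$, the function $R(\omega)$ decreases strictly from $R(2E_0)=4E_0/\kappa$. Each $j<4E_0/\kappa$ therefore gives one resonance, at

$$
\boxed{\;\omega_j=\frac{2E_0}{j^2}+\sqrt{4E_0^2\Big(1+\frac1{j^2}\Big)^2-\kappa^2}\;}\tag{17}
$$

In this section, $\mu=a+ib$ is evaluated at $\omega_j$.

Let $T$ be the $(j-1)\times(j-1)$ tridiagonal matrix with off-diagonal entries $-1$ and diagonal entries

$$
T_{nn}=2+\frac4a-\frac2{n(j-n)} .
$$

Let $T^0$ be the same matrix without the last term, and set

$$
\tau_j=\frac{\det T}{\det T^0},\qquad y=\frac{a^2\tau_j}{|\mu|^2},\qquad Q_j=b^2-y(y+2a+1).\tag{18}
$$

Appendix C shows that $0<\tau_j<1$. For example, $\tau_2=2/(a+2)$.

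**Theorem 3.** *Let $2\le j<4E_0/\kappa$, and consider the branch (15) at $\omega=\omega_j+O(1/P)$. Define the scaled splitting $\xi=4j^2(1+a)(\varepsilon_l-\varepsilon_k)/a$. As $P\to\infty$, uniformly for $\xi$ in compact sets that exclude $0$,*

$$
\frac{r_k}{\omega_{\rm eff}|v_k|^2}\longrightarrow1-\frac{4b^2|\mu|^2}{a^2}\,\frac{\xi}{|\xi+\tau_j(2\mu+1)|^2}.\tag{19}
$$

*If $Q_j<0$, the limit is positive for all $\xi$. If $Q_j>0$, then for all sufficiently large $P$ the fixed point is unstable on an interval of detunings within $O(1/P)$ of $\omega_j$. This tongue has width*

$$
\delta\omega_j=\frac{b|\mu|^2\sqrt{Q_j}}{8j^2a(1+a)^{3/2}\,|R'(\omega_j)|}\,\frac1P+o(P^{-1}).\tag{20}
$$

The proof is in Appendix C. The sign of $Q_j$ thus decides whether the crossing produces a tongue. It is positive for most resonances.

**Corollary.** *Every integer $j\ge2$ with $2(E_0/\kappa)^{1/3}\le j<4E_0/\kappa$ gives a tongue. For $\kappa\le E_0$ and sufficiently large $P$, the number of tongues is therefore at least*

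$$
4E_0/\kappa-2(E_0/\kappa)^{1/3}-1 .
$$

*Proof.* The condition $R=j$ gives $|\mu|^2=j^2+(j^2-1)a$ and $b^2=(1+a)(j^2-a)$. Since $0<y<1$, we have $Q_j>(1+a)(j^2-a-2)$. Hence $Q_j>0$ whenever $a\le j^2-2$.

Suppose instead that $a>j^2-2$, and put $u=j^2-1\ge3$. Then $b^2<2u$ and $|\mu|^2>u^2+1$, so

$$
\frac\kappa{E_0}=\frac{4b}{|\mu|^2}<\frac{4\sqrt{2u}}{u^2+1}\le\frac8{j^3}.
$$

The last inequality is equivalent to $3u^3+u\le u^4+u^2+2$, which holds for $u\ge3$. This contradicts the assumed lower bound on $j$. ∎

Reference [10] suggested that the resonance instabilities may require a sufficiently large loss rate. The corollary shows that at strong pumping they occur for arbitrarily small $\kappa>0$, and that their number diverges as $\kappa/E_0\to0$.

The parameters of Ref. [10] give $\kappa/E_0\approx0.625$, so the resonances are $j=2,\dots,6$. The corollary covers $j=3,\dots,6$. For $j=2$ we have $a\approx2.97$, $b^2\approx4.08$ and $y\approx0.275$, which gives $Q_2\approx2.1>0$. All five resonances therefore produce tongues that persist to infinite pump strength:

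| $j$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| $\omega_j/E_0$ | 2.92 | 2.35 | 2.16 | 2.06 | 2.01 |

These are limiting positions. The cuts examined in Ref. [10] have $P<1$, so we do not identify individual stripes there with particular values of $j$. Theorem 1 applies at those pump strengths without approximation.

## V. Conclusions and outlook

We have reduced the linear stability of the self-organized condensate to a set of sign conditions on the single-atom spectrum. They give the exact boundaries of the steady-state phase diagram and show that these boundaries do not depend on the recoil frequency. They also trace the instabilities below and above $\omega=2E_0$ to one mechanism. At strong pumping, they yield a family of resonance tongues with explicit positions and widths.

These results concern linear stability within mean-field theory. Theorem 3 does not exclude further tongues from other resonances, and Theorem 2(b) bounds growth rates without showing that they vanish. The nonlinear saturation of the instabilities and the extent of the stable atomic superpositions of Ref. [10] remain open.

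## Appendix A: Instability for $\omega<2E_0$

We prove Theorem 2(a). Consider any sequence of superradiant fixed points with $P\to\infty$.

*Step 1: $\alpha$ and $\beta$ are bounded.* Up to a constant,

$$
H=H_x-\partial_z^2+4\beta\sin^2z+4\alpha(1-\cos x\cos z),
$$

where $H_x=-\partial_x^2-2P^2\cos2x$ has lowest eigenvalue $e_x$.

As a trial state, take the ground state of $H_x$ cut off to the well at $x=0$, times a bump in $z$ of width $(1+\alpha+\beta)^{-1/4}$. Its energy is at most $e_x+C(1+\alpha+\beta)^{1/2}+C\alpha/P$, and $\alpha/P\le2\sqrt\beta$. Using $1-\cos x\cos z\ge\frac12\sin^2z$, we find in the true ground state

$$
(4\beta+2\alpha)\langle\sin^2z\rangle\le C'(1+\alpha+\beta)^{1/2}.
$$

The condition $\omega_{\rm eff}>0$ implies $\langle\sin^2z\rangle>(2-\omega/E_0)/4>0$. Hence $\alpha+\beta$ is bounded, and along a subsequence $(\alpha,\beta)\to(\alpha_*,\beta_*)$.

*Step 2: the limiting spectrum.* The two lowest eigenfunctions of $H_x$ concentrate at $x=0$ and $x=\pi$. Their splitting tends to zero, and the gap above them grows in proportion to $P$. The potential $\beta B+\alpha\Theta$ is uniformly bounded.

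The low-lying excitation energies and matrix elements therefore converge to those of the projection onto these two states. With the periodicity of Sec. II, the limiting operator is

$$
H_*=-\partial_z^2-2\beta_*\cos2z-4\alpha_*\cos z,\qquad z\in[0,2\pi),
$$

with $\Theta\to4\cos z$. Equation (3) gives $\langle\Theta\rangle=O(1/P)$, which forces $\alpha_*=0$.

The even eigenfunctions of $H_*$ are nondegenerate, and $\phi_k$ has $k$ nodes in $(0,\pi)$. Since $\phi_1\cos z$ has a fixed sign, $\Theta_1\ne0$. The symmetry $z\to\pi-z$ gives $B_1=0$. If $z_0$ is a node of $\phi_2$, then $\phi_2(\cos2z-\cos2z_0)$ has a fixed sign. Together with $\phi_2\perp\phi_0$, this gives $B_2\neq0$.

*Step 3: $\omega_{\rm eff}\to0$.* At fixed $\beta$ we have $\partial_\alpha\langle\Theta\rangle\ge2\Theta_1^2/\varepsilon_1$. By Step 2, $\langle\Theta\rangle/\alpha$ is then bounded below by a positive constant. Since $\omega_{\rm eff}$ is bounded, Eq. (4) gives $\omega_{\rm eff}=O(P^{-2})$.

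It follows that $\langle B\rangle\to\omega/E_0>0$, so $\beta_*>0$. Equation (3) also gives $(\mathrm{Im}\lambda)^2\to\beta_*$.

*Step 4: the lowest level is unstable.* For $k=1$, every term of the sum in Eq. (9) is nonnegative. Keeping only $l=2$ and using Eq. (6),

$$
\limsup\frac{r_1}{P^2}\le-\frac{4E_0\varepsilon_2\,\beta_*\Theta_1^2B_2^2}{\varepsilon_2^2-\varepsilon_1^2}<0 .
$$

By Theorem 1, no sequence of stable superradiant fixed points can have $P\to\infty$. Finally, in the normal state $\Theta_1^2/\varepsilon_1\to8$, so Eq. (13) fails for large $P$. ∎

## Appendix B: Deep-lattice expansion

### 1. Semiclassical input

Put $h=1/P$. In Appendices B and C, $\mu=a+ib$ denotes $\lambda/P$ and ranges over a compact subset of $a>0$. Up to a constant, $H=-\nabla^2+P^2U$, with

$$
U=4\sin^2x+4|\mu|^2\sin^2z+8a(1-\cos x\cos z).
$$

This potential has a single nondegenerate zero per unit cell. We use two standard results for such wells [16,17].

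**(i)** The low-lying even levels have energies $2P(m\Omega_x+n\Omega_z)+O(1)$. Up to errors $O(h)$, the correction is obtained by first-order degenerate perturbation theory in the quartic part of $P^2U$. Where this separates the levels, the eigenfunctions converge to the corresponding combinations of Hermite functions of $(x,z)/\sqrt h$.

**(ii)** The ground state is exponentially small away from the well. Near the well it has the form $e^{-S}$, with $S\sim PS_0+S_1+hS_2+\cdots$ up to normalization, and $|\nabla S_0|^2=U$. The expansion holds to all orders in the $H^1$ norm. In particular, $\|Y\phi_0\|=O(h^d)$ if the function $Y$ vanishes to order $2d$ at the origin.

These results give $\varepsilon_k\ge cP$ and $\sum_k|v_k|^2=O(1)$, and

$$
\langle\Theta\rangle=4-2h(\Omega_x^{-1}+\Omega_z^{-1})+o(h),\qquad \langle B\rangle=2-4h\Omega_z^{-1}+o(h).
$$

By first-order perturbation theory, the derivatives of $\langle\Theta\rangle$ and $\langle B\rangle$ with respect to $\mu$ are $O(h)$. For $\omega>2E_0$, Eq. (3) is therefore a contraction near the value in Eq. (15). This gives the branch, with a correction $h\mu_1(\omega)+o(h)$ in which $\mu_1$ is continuous. On this branch $\chi(0)=O(h)$, so $F(0)>0$.

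If $e_0$ is the ground-state energy, then $(H-e_0)Y\phi_0=(\mathcal LY)\phi_0$, where

$$
\mathcal L=-\nabla^2+2\nabla S\cdot\nabla\sim P\,\mathcal V+\mathcal L_1+h\mathcal L_2+\cdots.\tag{B1}
$$

Here $\mathcal V=2\nabla S_0\cdot\nabla$ and $\mathcal L_1=-\nabla^2+2\nabla S_1\cdot\nabla$. The linear part of $\mathcal V$ is $\Omega_xx\partial_x+\Omega_zz\partial_z$. Below, power series are truncated at high order and cut off outside the well. By (ii), the resulting errors can be made smaller than any prescribed power of $h$.

### 2. Proof of Theorem 2(b)

Fix $N$, and let $\Pi$ project onto the levels with $h\varepsilon_k>\Lambda$. Consider the monomials $Y=x^{2m}z^{2n}$ with $1\le m+n\le N$. By Eq. (B1), $h\mathcal L$ acts on them through a bounded matrix, up to constant terms and errors of norm $O(h^{N+1})$.

Choose $\Lambda$ larger than twice the norm of this matrix. Since $h(H-e_0)\ge\Lambda$ on the range of $\Pi$, applying $\Pi$ gives $\|\Pi Y\phi_0\|=O(h^{N+1})$. Expanding $A$ in these monomials, we obtain

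$$
\sum_{h\varepsilon_k>\Lambda}|v_k|^2=O(h^{2N}).
$$

Let $\tilde F$ be the function (8) with these high levels omitted. Since $R$ is irrational, the finitely many remaining levels are separated by at least $cP$. Their coefficients (9) therefore satisfy $\tilde r_k\ge|v_k|^2(\omega_{\rm eff}-O(h))\ge0$. By Eq. (12),

$$
\tilde F=(s+\kappa)^2+\omega_{\rm eff}^2-\sum_k\frac{4E_0\omega_r^2\varepsilon_k\tilde r_k}{\nu_k^2+s^2}.
$$

Taking the imaginary part gives $|\tilde F|\ge2\kappa|\mathrm{Im}\,s|$ for $\mathrm{Re}\,s>0$.

Each term of $\chi$ has norm at most $2\omega_r|v_k|^2/\mathrm{Re}\,s$. For $\mathrm{Re}\,s\ge\omega_rh^{N/2}$ we thus have $F-\tilde F=O(h^N)$. Hence $F$ has no zero there with $|\mathrm{Im}\,s|\ge\omega_r$.

For $|\mathrm{Im}\,s|\le\omega_r$ and $\mathrm{Re}\,s\ge0$, we have $\chi=O(h)$, so $|F|\ge\kappa^2-O(h)>0$. All zeros of $F$ therefore satisfy $\mathrm{Re}\,s<\omega_rh^{N/2}$, and $N$ is arbitrary. ∎

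## Appendix C: The resonant levels

We prove Theorem 3. For $\omega=\omega_j+O(h)$, the only even levels with $h\varepsilon\to2j\Omega_x$ are $(2j,0)$ and $(0,2)$. The quartic terms do not couple them when $j\geq2$.

By (i) and the expansion of the branch, their splitting is

$$
\Delta\equiv\varepsilon_l-\varepsilon_k=2\Omega_xR'(\omega_j)\,P(\omega-\omega_j)+\text{const}+o(1).\tag{C1}
$$

Assume from now on that $\Delta$ is bounded away from zero. Each eigenfunction then converges to its Hermite function. In particular, up to a sign,

$$
v_l=\sqrt2\,(4\mu+2)/\Omega_z+o(1).\tag{C2}
$$

The coupling $v_k$ is of order $h^{j-1}$, and we need its direction in the complex plane.

### 1. Reduction to two Taylor coefficients

There are even power series $X=x^2(\text{const}+\cdots)$ and $Z=z^2(1+\cdots)$ such that

$$
\mathcal VX=2\Omega_xX,\qquad \mathcal VZ=2\Omega_zZ .
$$

To see this, write $X\propto x^2e^{w}$. The equation $\mathcal Vw=2\Omega_x-x^{-2}\mathcal Vx^2$ can be solved order by order, because $2m\Omega_x+2n\Omega_z>0$ for $(m,n)\ne(0,0)$. The same argument gives $Z$.

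Every even series can be re-expanded in $X$ and $Z$. We define coefficients $g_n$ and $A_n$ by

$$
Z=z^2\sum_ng_nX^n+O(z^4),\qquad \frac AP\Big|_{z=0}=\sum_nA_nX^n .
$$

The coefficient of $Z$ in $A/P$ is $-(4\mu+2)$.

Let $\phi$ be either resonant eigenfunction, with excitation energy $\varepsilon$, and write $[Y]=\langle\phi|Y|\phi_0\rangle$. Then $[1]=0$ and $[X^mZ^n]=O(h^{m+n})$. Equation (B1) gives

$$
(h\varepsilon-2m\Omega_x-2n\Omega_z)\,[X^mZ^n]=h\,[(\mathcal L_1+h\mathcal L_2+\cdots)X^mZ^n].\tag{C3}
$$

Put $\mathcal N=|[Z]|+h^j$. We claim that every moment other than $[Z]$ and $[X^j]$ is $O(h\mathcal N)$.

For $m+n>j$ this follows from the bound $O(h^{m+n})$. For the other indices, the prefactor in Eq. (C3) is bounded away from zero. Each such moment is therefore at most $Ch$ times the largest moment of degree $\le j$, plus $O(h^{j+2})$. Taking the maximum over these finitely many moments, and using $[X^j]=O(h^j)$, proves the claim.

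On the line $z=0$ we have $\mathcal L_1Z=-2\sum_ng_nX^n$. Let $e$ be the coefficient of $Z$ in $\mathcal L_1Z$. Equation (C3) for $Z$ becomes

$$
(\varepsilon-2P\Omega_z-e)\,[Z]=-2g_j[X^j]+O(h\mathcal N).
$$

For level $l$, the moment $[Z]$ is of exact order $h$. Since $j\ge2$, it follows that $\varepsilon_l=2P\Omega_z+e+O(h)$. For level $k$, the same equation then gives

$$
[Z]=2g_j[X^j]/\Delta+O(h^{j+1}),
$$

where $[X^j]$ is real and of exact order $h^j$. Expanding $A$, we find

$$
v_k=P[X^j]\Big(A_j-(4\mu+2)\frac{2g_j}{\Delta}+O(h)\Big).\tag{C4}
$$

To this accuracy, $A_j$ and $g_j$ may be evaluated at $R=j$.

### 2. Evaluation of $A_j$ and $g_j$

On $z=0$, the flow of $\mathcal V/\Omega_x$ is $dx/dt=2\sqrt{U(x,0)}/\Omega_x$ for $x>0$. With $u=\tan(x/2)$, it becomes

$$
\frac{du}{dt}=u\sqrt{1+\frac{au^2}{1+a}},\qquad\text{so that}\qquad u^2=\frac{1+a}{a\sinh^2t}\quad(t<0).
$$

Normalize $X$ so that $X=e^{2t}$ on this trajectory. Then

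$$
1-\cos x=\frac{8(1+a)}a\,f(X),\qquad f(X)=\frac X{1+(2+4/a)X+X^2}=\sum_nf_nX^n .
$$

The three-term recursion for $f_n$ gives $f_j=(-1)^{j-1}\det T^0\ne0$. Since $A/P=2\mu+4\cos x$ on $z=0$,

$$
A_j=-32(1+a)f_j/a .\tag{C5}
$$

Next write $S_0=S_{00}(x)+z^2S_{02}(x)+\cdots$, and let primes denote $d/dt$. At order $z^2$, the eikonal equation is

$$
\Omega_xS_{02}'+4S_{02}^2=4|\mu|^2+4a\cos x .
$$

The substitution $4S_{02}=\Omega_xG'/G$ turns it into

$$
G''=(j^2-8f)\,G,\qquad G=e^{jt}\big(1+O(X)\big).\tag{C6}
$$

At order $z^2$, the equation $\mathcal VZ=2\Omega_zZ$ gives $\sum_ng_nX^n=e^{2jt}/G^2$. Reduction of order therefore produces a second solution of Eq. (C6),

$$
-2jG\int\frac{dt}{G^2}=-2jg_j\,tG+e^{-jt}\sum_{n\ge0}\zeta_nX^n,\qquad\zeta_0=1 .
$$

Define $s_n$ by $\sum_ns_nX^n=f(X)\sum_n\zeta_nX^n$. Substituting the second solution into Eq. (C6) and comparing powers of $X$ gives

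$$
n(j-n)\,\zeta_n=2s_n\quad(1\le n<j),\qquad j^2g_j=2s_j .
$$

The form of $f$ implies $s_{n+1}+(2+4/a)s_n+s_{n-1}=\zeta_n$, with $s_0=0$ and $s_1=1$. For $n<j$ this becomes $s_{n+1}=-T_{nn}s_n-s_{n-1}$, so $s_j=(-1)^{j-1}\det T$. Hence

$$
g_j=2\tau_jf_j/j^2 .\tag{C7}
$$

The matrix $T-(4/a)\mathbb 1$ annihilates the positive vector with entries $n(j-n)$. Its off-diagonal entries are nonpositive, so by the Perron–Frobenius theorem it is positive semidefinite. Thus $0<T<T^0$, and $0<\tau_j<1$.

### 3. The sign of $r_k$

Insert Eqs. (C5) and (C7) into Eq. (C4), and use $\Omega_z^2=16j^2(1+a)$ and $\xi=\Omega_z^2\Delta/(4a)$. This shows that $v_k$ is a nonzero real multiple of

$$
\xi+\tau_j(2\mu+1)+O(h).
$$

By Eq. (C2),

$$
\frac{(v_k\wedge v_l)^2}{|v_k|^2}\to\frac{32\,b^2\xi^2}{\Omega_z^2\,|\xi+\tau_j(2\mu+1)|^2}.
$$

In Eq. (9), level $l$ contributes $-2E_0(v_k\wedge v_l)^2/\Delta$, up to a relative error $O(h)$. All other levels lie at least $cP$ away, so together they contribute $O(h)|v_k|^2$. With $\omega_{\rm eff}\to4E_0a/|\mu|^2$, this proves Eq. (19).

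The right-hand side of Eq. (19) is negative exactly when

$$
|\xi+\tau_j(2\mu+1)|^2<\frac{4b^2|\mu|^2}{a^2}\,\xi .
$$

The roots of this quadratic are

$$
\xi_\pm=\frac{2b^2|\mu|^2}{a^2}-\tau_j(2a+1)\pm\frac{2b|\mu|^2}{a^2}\sqrt{Q_j}.
$$

If $Q_j<0$ there are no real roots, and the limit in Eq. (19) is positive. If $Q_j>0$ both roots are positive, because the inequality cannot hold for $\xi\le0$ and the product of the roots is positive.

In the second case, $r_k<0$ for $\xi_-<\xi<\xi_+$, up to endpoint errors $o(1)$. By Theorem 1, the fixed point is unstable there. Equation (C1) converts $\xi_+-\xi_-$ into the width (20). ∎
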